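\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[centering,vscale=0.75,hscale=0.75]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Coh}{\mathrm{Coh}^-}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Bun}{\mathrm{Bun}_G}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Aff}{\mathrm{Aff}_k}
\newcommand{\bD}{\mathbf D}
\newcommand{\hA}{\widehat A}
\newcommand{\hB}{\widehat B}
\newcommand{\hS}{\widehat S}
\newcommand{\hZ}{\widehat Z}
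\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Formal glueing by means of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formal glueing theorem of Hennion, Porta and
Vezzosi for almost perfect modules, perfect modules and $G$-bundles on a
classical or derived Artin stack, and of the resulting decomposition along a
flag. The difficult point is \'etale descent on the punctured formal
neighbourhood. We reduce it to ordinary faithfully flat descent, by writing
the descent data that occur as extensions of torsion ones by finitely
generated ones. Neither rigid geometry nor Tannaka duality is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a field $k$, a stack $X$ over $k$ and a closed substack $Z$. Formal
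glueing recovers an object on $X$ from its restrictions to $U=X\sm Z$ and to
the formal completion $\hZ$, together with an identification of the two on a
punctured formal neighbourhood of $Z$. On an affine chart $S=\Spec A$ of $X$,
this neighbourhood is the scheme
\[ W_S=\Spec\hA\sm Z , \]
where $\hA$ is the completion of $A$ along $Z$. These schemes do not glue.
Indeed, an \'etale cover $S'\to S$ gives a faithfully flat map
$W_{S'}\to W_S$, but $W_{S'\times_S S'}$ is in general different from
$W_{S'}\times_{W_S}W_{S'}$, so flat descent does not apply.

Hennion, Porta and Vezzosi \cite{HPV} showed that the following objects on the
schemes $W_S$ glue all the same:
\begin{itemize}
\item almost perfect modules, $D=\Coh$;
\item perfect modules, $D=\Perf$;
\item bundles under a smooth affine $k$-group scheme $G$, $D=\Bun$.
\end{itemize}
In the first two cases $D$ takes values in symmetric monoidal stable
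$\infty$-categories, and in the third in $\infty$-groupoids. For a stack $Y$,
write $\bD_Y$ for the stack $T\mapsto D(Y\times T)$. The purpose of this paper
is to give a short proof of their main theorem, in both its classical and its
derived form \cite[Theorems 1 and 5]{HPV}, including the descent statement on
which it rests.

\begin{thmintro}[see Corollary \ref{cor:descent} and Theorem \ref{thm:glueing}]
\label{thm:main}
Let $X$ be an Artin stack locally of finite type over $k$, or a derived Artin
stack locally almost of finite type over $k$. Let $Z$ be a closed substack with
complement $U$, and let $D$ be $\Coh$, $\Perf$ or $\Bun$.
\begin{enumerate}
\item The functor $S\mapsto D(W_S)$ is a hypercomplete sheaf on the big affine
\'etale site of $X$.
\item The formula $\bD_{\hZ\sm Z}(T)=\lim_{S\to X}D(W_{S\times T})$ defines a
stack, and restriction gives an equivalence
\[ \bD_X\simeq\bD_U\times_{\bD_{\hZ\sm Z}}\bD_{\hZ}. \]
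\end{enumerate}
\end{thmintro}

The proof never uses that $X$ is algebraic. It therefore applies to formal
completions as well, and the flag decomposition \cite[Theorems 2 and 6]{HPV}
follows by substitution.

\begin{thmintro}[see Corollary \ref{cor:flag}]\label{thm:flag}
Let $X=Z_0\supset Z_1\supset\dots\supset Z_n$ be closed substacks, and put
$\mathfrak V_i=\hZ_{i-1}\sm Z_i$. Then
\[ \bD_X\simeq\bD_{\mathfrak V_1}\times_{\bD_{\hZ_1\sm Z_1}}
\Bigl(\cdots\bigl(\bD_{\mathfrak V_n}\times_{\bD_{\hZ_n\sm Z_n}}
\bD_{\hZ_n}\bigr)\cdots\Bigr), \]
where the punctured neighbourhood of $Z_i$ is taken inside $\hZ_{i-1}$.
\end{thmintro}

Here is the idea behind Theorem \ref{thm:main}(1). Let $A\to B$ be an \'etale
cover. Two kinds of $\hB$-modules with completed descent data descend to $\hA$
for elementary reasons. Torsion modules do not see the completion, and finitely
generated modules are inverse limits of torsion ones. A $\hB$-module $M$ which
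is coherent away from $Z$ contains a finitely generated submodule $\Lambda$
with torsion quotient. A descent datum on $M$ need not preserve $\Lambda$, but
it gives a morphism of descent data
\[ M\longrightarrow B\otimes_A(M/\Lambda). \]
The kernel lies in $\Lambda$ and the image is torsion. So both descend, and
then so does $M$.

We compare this with the existing proofs.
\begin{enumerate}
\item The argument of \cite[\S3.3]{HPV} reduces to the complement of a single
equation, removes torsion, and then appeals to the descent theorem of Bosch and
G\"ortz for rigid spaces \cite[Theorem 3.1]{BG}. Further reductions treat
complexes and derived stacks, and Tannaka duality treats $G$-bundles. Here the
displayed map replaces the rigid-analytic theorem and the reductions leading to
it. Classical and derived stacks are treated together.
\item Mathew \cite{Mathew}, extending work of Drinfeld \cite{Drinfeld}, proves
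flat descent for almost perfect and perfect modules on punctured completions
without noetherian hypotheses. He develops finiteness conditions up to isogeny
and applies the Barr--Beck--Lurie theorem to an auxiliary stable
$\infty$-category with a $t$-structure. His theorem is more general than the
one needed here. We use that the completions occurring in Theorem
\ref{thm:main} are noetherian and flat, and this lets us stay with ordinary
modules and uncompleted tensor products. For descent in rigid geometry through
condensed mathematics, see \cite{Mikami}.
\end{enumerate}

\begin{rem}
Several ingredients are borrowed. Proving descent on a generic fibre through
formal models is the strategy of Gabber \cite[Theorem 1.9]{Ogus} and of
\cite{BG}, and the passage between torsion and complete modules is central to
\cite{Mathew}. The kernel above imitates the classical construction of the
largest subcomodule contained in a submodule \cite[\S1]{Serre}. The spectral
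sequence which takes us from modules to complexes is used in the same way in
\cite[\S D.6.3]{SAG} and in \cite{HPV}. Recovering a torsor from the regular
representation is the method of \cite{Nori}. Glueing over an affine base is
well known \cite{Artin,BL,Bhatt}, and we include the usual short argument. The
localization theorems \cite[Theorems 3 and 4]{HPV} are separate results, which
we neither use nor reprove.
\end{rem}

\medskip
\noindent\textbf{Notations and conventions.}
The field $k$ has arbitrary characteristic. Derived rings are simplicial
commutative rings, and grading is homological. The symbol $\Aff$ stands either
for affine $k$-schemes of finite type, or for derived affine $k$-schemes almost
of finite type. The text can be read with either meaning. A \emph{stack}, or
hypercomplete sheaf, is a presheaf which takes finite disjoint unions to
products and \'etale hypercovers to limit diagrams.

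The functors $D$ and $\QCoh$ have their usual meaning on all derived schemes,
of finite type or not, and are extended to stacks by limits. Limits and
equivalences of symmetric monoidal stable $\infty$-categories are detected on
underlying $\infty$-categories, so monoidal structures need no further mention.
A cosimplicial module $M^\bullet$ over a cosimplicial ring $R^\bullet$ is
\emph{cartesian} if $R^n\otimes_{R^m}M^m\to M^n$ is invertible for every
$[m]\to[n]$.

\section{Modules on the punctured formal neighbourhood}

This section contains the heart of the proof, namely descent for modules on
$W_S$. We first list the standard facts on which it depends.

\subsection{Recollection on completions}

Let $S=\Spec A\in\Aff$, and let $Z\subset S$ be the closed subset defined by an
ideal $I=(f_1,\dots,f_r)$ of $\pi_0A$. Let $\hZ\subset S$ be the subfunctor of
points which land set-theoretically in $Z$, and put
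\[ \hA=\Gamma(\hZ,\mathcal O),\qquad \hS=\Spec\hA,\qquad W_S=\hS\sm Z. \]
For $S'=\Spec B\to S$ in $\Aff$ we make the same constructions with the
preimage of $Z$. They are functorial, and $W_{S'}$ is the preimage of $W_S$ in
$\Spec\hB$. A discrete module is called \emph{torsion} if each of its elements
is killed by a power of $I$.

\begin{enumerate}
\item[(F1)] We have $\hZ=\colim_p\Spec A_p$, where $A_p$ is the Koszul algebra
of $(f_1^p,\dots,f_r^p)$ over $A$. Hence $\hA=\lim_pA_p$. If $A$ is discrete,
one can use $A/I^p$ instead \cite[\S2.1]{HLP}.
\item[(F2)] The map $A\to\hA$ is flat, and $\pi_0\hA$ is the $I$-adic
completion of $\pi_0A$ \cite[\S7.3.6]{SAG}. In particular $\hA$ is noetherian,
the closed points of $\hS$ lie in $Z$, and
$Q\cong\pi_0\hA\otimes_{\pi_0A}Q$ for every torsion module $Q$.
\item[(F3)] If $A\to B$ is flat, or faithfully flat, then so is $\hA\to\hB$.
Indeed, the map on $\pi_0$ is flat modulo every $I^p$, hence flat by the local
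criterion \cite[Theorem 22.3]{Matsumura}. The condition on higher homotopy
groups holds because $\hA$ and $\hB$ are flat over $A$. Faithfulness is checked
on closed points.
\item[(F4)] Restriction $\Coh(\hS)\to\Coh(\hZ)$ is an equivalence. This is the
affine case of Grothendieck's existence theorem \cite[Lemma 2.1.7]{HLP}. The
same follows for $\Perf$, since an almost perfect $\hA$-module is perfect as
soon as its fibres at the closed points are bounded.
\end{enumerate}
We also need the degenerate case of the spectral sequence of a totalization.
\begin{enumerate}
\item[(F5)] Let $M^\bullet$ be a cosimplicial spectrum with
$H^s(\pi_iM^\bullet)=0$ for all $s>0$ and all $i$. Then
$\pi_i\Tot M^\bullet\cong H^0(\pi_iM^\bullet)$ for all $i$
\cite[dual of Corollary 1.2.4.12]{HA}.
\end{enumerate}

\subsection{\'Etale descent}

Descent and glueing will both be instances of the following notion.

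\begin{defin}
A diagram $(Y_\alpha)$ of derived $k$-schemes over $Y$ is a \emph{glueing
diagram} if some of the maps $Y_\alpha\to Y$ form an fpqc cover, the pullback
functor
\[ \Phi\colon\QCoh(Y)\longrightarrow\lim_\alpha\QCoh(Y_\alpha) \]
is fully faithful, and its essential image contains
$\lim_\alpha\Coh(Y_\alpha)$.
\end{defin}

\begin{thm}\label{thm:descent}
Let $S_\bullet\to S$ be an \'etale hypercover in $\Aff$. Then
$W_{S_\bullet}\to W_S$ and $\hS_\bullet\to\hS$ are glueing diagrams.
\end{thm}

Write $S_n=\Spec B^n$, $R=\hA$ and $R^n=\widehat{B^n}$. All maps in the
augmented simplicial scheme $S_\bullet\to S$ are \'etale. By (F3), all maps in
$R\to R^\bullet$ are flat, and $R\to R^0$ is faithfully flat.

\subsubsection{Discrete modules}

In this paragraph all rings, modules and tensor products are classical. Torsion
modules over a finite type $A$-algebra $B$ are the same as torsion
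$\hB$-modules. For such a module $Q$, and a finite type map $B\to C$, we have
\begin{equation}\label{eq:torsion}
\widehat C\otimes_{\hB}Q=C\otimes_BQ ,
\end{equation}
because completion does not change the quotients by powers of $I$.

\begin{lem}\label{lem:acyclic}
For every $R$-module $N$, the complex
$0\to N\to R^0\otimes_RN\to R^1\otimes_RN\to\cdots$ is exact. In particular,
the functor $N\mapsto R^\bullet\otimes_RN$ is fully faithful.
\end{lem}

\begin{proof}
Filtered colimits are exact, so we may assume that $N$ is finitely generated.
All terms are then $I$-adically complete, and the complex is the inverse limit
over $p$ of the complexes
\[ 0\to N/I^pN\to B^0\otimes_AN/I^pN\to B^1\otimes_AN/I^pN\to\cdots. \]
These are exact, since quasi-coherent sheaves on affine schemes have no higher
\'etale cohomology. The transition maps are surjective, so the limit is exact.
The last assertion follows because $H^0$ is right adjoint to
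$R^\bullet\otimes_R-$.
\end{proof}

\begin{defin}
A \emph{lattice} in a module is a finitely generated submodule with torsion
quotient.
\end{defin}

The property of having a lattice is preserved by base change.

\begin{prop}\label{prop:lattice}
Let $M^\bullet$ be a cartesian $R^\bullet$-module such that $M^0$ has a
lattice. Then $M^\bullet\cong R^\bullet\otimes_RN$ for an $R$-module $N$ which
has a lattice.
\end{prop}

\begin{proof}
In the first two steps we assume that $B^\bullet$ is the \v Cech nerve of an
\'etale cover $A\to B$.

\emph{Step 1: an invariant lattice.}
Choose a lattice $\Lambda\subset M^0$ and put $Q=M^0/\Lambda$. Let
$u\colon[n]\to[n+1]$ be the inclusion which omits the last vertex, and let
$v\colon[0]\to[n+1]$ be the last vertex. They induce the two canonical maps
into $B^{n+1}=B^n\otimes_AB$. Define $\varphi^n$ as the $R^n$-linear composite
\[ M^n\xrightarrow{\ u\ }M^{n+1}\cong R^{n+1}\otimes_{v,R^0}M^0
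\longrightarrow R^{n+1}\otimes_{v,R^0}Q=B^n\otimes_AQ, \]
where the last equality comes from \eqref{eq:torsion}. Every map $[m]\to[n]$
extends to a map $[m+1]\to[n+1]$ which preserves the last vertex, and this
extension commutes with $u$ and $v$. Hence we have a morphism of
$R^\bullet$-modules
\[ \varphi\colon M^\bullet\longrightarrow B^\bullet\otimes_AQ. \]
Its target is cartesian by \eqref{eq:torsion}. Since the maps of $R^\bullet$
are flat, its kernel $L^\bullet$ and its image $T^\bullet$ are cartesian too,
and we get an exact sequence
\begin{equation}\label{eq:extension}
0\to L^\bullet\to M^\bullet\to T^\bullet\to0.
\end{equation}
The modules $T^n$ are torsion. The codegeneracy $[1]\to[0]$ is left inverse to
both $u$ and $v$, so the composite of $\varphi^0$ with the multiplication
$B\otimes_AQ\to Q$ is the projection $M^0\to Q$. Therefore
$L^0\subset\Lambda$. As $R^0$ is noetherian, $L^0$ is finitely generated, and
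hence so is each $L^n$.

\emph{Step 2: descent of the two ends.}
By \eqref{eq:torsion}, $T^\bullet$ is an ordinary descent datum for $A\to B$.
Faithfully flat descent gives an $A$-module $N''\subset T^0$, necessarily
torsion, with
$T^\bullet=B^\bullet\otimes_AN''=R^\bullet\otimes_RN''$.

In the same way $L^\bullet/I^pL^\bullet$ descends to a finitely generated
$A/I^p$-module $N_p$, and $N_{p+1}/I^pN_{p+1}=N_p$. So $N'=\lim_pN_p$ is a
finitely generated $R$-module with $N'/I^pN'=N_p$. The modules
$R^\bullet\otimes_RN'$ and $L^\bullet$ are termwise finitely generated, hence
complete, and they agree compatibly modulo every $I^p$. Thus they are
isomorphic.

Put $N=H^0(M^\bullet)$. Lemma \ref{lem:acyclic} gives $H^1(L^\bullet)=0$, so
\eqref{eq:extension} yields an exact sequence $0\to N'\to N\to N''\to0$. In
particular $N'$ is a lattice in $N$. The sequence stays exact after applying
$R^\bullet\otimes_R-$, and the result maps to \eqref{eq:extension}. By the five
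lemma, $R^\bullet\otimes_RN\cong M^\bullet$.

\emph{Step 3: hypercovers.}
On the small affine \'etale site of $S$, consider the presheaf which sends
$\Spec B$ to the groupoid of $\hB$-modules having a lattice. It takes finite
disjoint unions to products. By Lemma \ref{lem:acyclic} and the first two
steps, applied over each object of the site, it satisfies \v Cech descent. A
sheaf of ordinary groupoids is truncated, so it satisfies descent for all
hypercovers \cite[6.5.2.9 and 6.5.3.13]{HTT}.
\end{proof}

\subsubsection{Complexes}

We now allow $A$ to be derived. The previous paragraph applies to the
hypercover $\pi_0A\to\pi_0B^\bullet$, whose completion is
$\pi_0R\to\pi_0R^\bullet$ by (F2).

\begin{proof}[Proof of Theorem \ref{thm:descent}]
Let $Y_\bullet\to Y$ be either of the two diagrams. Then $Y$ is a quasi-compact
open subscheme of $\Spec R$ containing $W_S$, and $Y_n$ is its preimage in
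$\Spec R^n$. The map $Y_0\to Y$ is an fpqc cover. Pushforward along a
quasi-compact open immersion is fully faithful and commutes with base change.
Taking derived global sections therefore identifies $\Phi$ with the
restriction, to full subcategories, of
\[ R^\bullet\otimes_R-\colon\Mod(R)\longrightarrow\lim\Mod(R^\bullet). \]
The right adjoint of this functor is $\Tot$. For $M\in\Mod(R)$, flatness gives
\[ \pi_i(R^\bullet\otimes_RM)=\pi_0R^\bullet\otimes_{\pi_0R}\pi_iM. \]
By Lemma \ref{lem:acyclic} and (F5), the unit
$M\to\Tot(R^\bullet\otimes_RM)$ is an equivalence. So $\Phi$ is fully faithful.

Let $\mathcal F_\bullet\in\lim\Coh(Y_\bullet)$, and put
$M^\bullet=\Gamma(Y_\bullet,\mathcal F_\bullet)$. By flatness, each
$\pi_iM^\bullet$ is a cartesian $\pi_0R^\bullet$-module. The sheaf associated
with $\pi_iM^0$ restricts on $Y_0$ to the coherent sheaf $\pi_i\mathcal F_0$.
Since $Y_0$ is quasi-compact, some finitely generated submodule of $\pi_iM^0$
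has the same restriction. The quotient is supported on $Z$, so this submodule
is a lattice. Proposition \ref{prop:lattice} now gives
\[ \pi_iM^\bullet\cong\pi_0R^\bullet\otimes_{\pi_0R}N_i \]
for some $\pi_0R$-module $N_i$. By Lemma \ref{lem:acyclic} and (F5), the module
$M=\Tot M^\bullet$ has $\pi_iM=N_i$. Hence the counit
$R^\bullet\otimes_RM\to M^\bullet$ is an equivalence. Restricting it to
$Y_\bullet$, we find $\mathcal F_\bullet\simeq\Phi(M|_Y)$.
\end{proof}

\section{Descent for perfect modules and $G$-bundles}

We show next that a glueing diagram computes each of the three functors $D$.
For $G$-bundles, the point is that the algebra of functions on a bundle is a
colimit of vector bundles.

\begin{prop}\label{prop:three}
Let $(Y_\alpha)$ be a glueing diagram over $Y$. Then
$D(Y)\to\lim_\alpha D(Y_\alpha)$ is an equivalence for $D=\Coh$, $\Perf$ and
$\Bun$.
\end{prop}

\begin{proof}
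The first two cases hold because being almost perfect, or perfect, is an fpqc
local property.

For the third, let $\Alg(Y)$ be the $\infty$-category of quasi-coherent derived
$\mathcal O_Y$-algebras. It is opposite to that of derived schemes affine over
$Y$. The forgetful functor $\Alg(Y)\to\QCoh(Y)_{\ge0}$ is conservative, and
both it and its left adjoint $\Sym$ commute with pullback. The functors
\[ \Phi_{\ge0}\colon\QCoh(Y)_{\ge0}\to\lim_\alpha\QCoh(Y_\alpha)_{\ge0},
\qquad \Phi_{\mathrm{alg}}\colon\Alg(Y)\to\lim_\alpha\Alg(Y_\alpha) \]
preserve colimits and go between presentable $\infty$-categories, so they have
right adjoints. Since they commute with $\Sym$, their right adjoints commute
with the forgetful functors. Thus the unit and counit for
$\Phi_{\mathrm{alg}}$ are, on underlying modules, those for $\Phi_{\ge0}$. Now
$\Phi_{\ge0}$ is fully faithful, and connectivity is fpqc local. It follows
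that $\Phi_{\mathrm{alg}}$ is fully faithful, and that a system of algebras
lies in its image as soon as the underlying system of modules lies in the image
of $\Phi$.

A $G$-bundle on $Y$ is an affine morphism $P\to Y$ with an action of $G$, such
that $P\to Y$ is smooth and surjective and $G\times P\to P\times_YP$ is an
equivalence. Pullback of affine morphisms to the diagram $(Y_\alpha)$ preserves
finite products, and we have just seen that it is fully faithful. So actions
and equivariant maps descend uniquely. The remaining conditions are fpqc local.
It is therefore enough to show, for a system
$(P_\alpha)\in\lim_\alpha\Bun(Y_\alpha)$, that the system of modules
$(\mathcal O_{P_\alpha})$ lies in the image of $\Phi$.

This system is the pullback of the regular representation
$k[G]\in\QCoh(\mathrm BG)$ along the classifying maps
$Y_\alpha\to\mathrm BG$. The representation $k[G]$ is the filtered union of its
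finite-dimensional subrepresentations. Hence $(\mathcal O_{P_\alpha})$ is a
colimit of systems of vector bundles, and these lie in the image of $\Phi$.
That image is closed under colimits, because $\Phi$ is fully faithful and
preserves colimits.
\end{proof}

Combined with Theorem \ref{thm:descent}, this proves Theorem
\ref{thm:main}(1):

\begin{cor}\label{cor:descent}
Let $Z$ be a closed substack of a stack $X$. The functors $S\mapsto D(W_S)$ and
$S\mapsto D(\hS)$ are hypercomplete \'etale sheaves on $(\Aff)_{/X}$. \qed
\end{cor}

It also allows us to extend (F4) to $G$-bundles.

\begin{cor}\label{cor:algebraization}
For $S\in\Aff$ and $Z\subset S$ closed, restriction $D(\hS)\to D(\hZ)$ is an
equivalence.
\end{cor}

\begin{proof}
By (F4) we may take $D=\Bun$. For two bundles $P,P'$ on $\hS$, the derived
scheme $\mathrm{Isom}(P,P')$ is affine over $\hS$. Its space of sections over
$\hA=\lim_pA_p$ is thus the limit of its spaces of sections over the $A_p$.
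This proves full faithfulness.

Both sides are \'etale sheaves in $S$: the source by Corollary
\ref{cor:descent}, and the target because the formation of $\hZ$ commutes with
base change. So it suffices to show that a bundle $P$ on $\hZ$ becomes trivial
on an \'etale cover of $S$. It becomes trivial on an affine \'etale cover of
$\Spec\pi_0A_1$. This cover lifts to an affine scheme \'etale over $S$
\cite[Tag 04D1]{Stacks}, and adding an affine open cover of $S\sm Z$ gives a
cover of $S$. We may therefore assume that $P$ has a section over $\pi_0A_1$.
Each map in the tower $\cdots\to A_2\to A_1\to\pi_0A_1$ induces on $\pi_0$ a
surjection with nilpotent kernel. As $P$ is smooth, the section lifts
successively to all the $A_p$, and this trivializes $P$.
\end{proof}

\section{Formal glueing and flag decomposition}

It remains to glue over an affine base, and to pass to the limit over the
charts of $X$.

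\subsection{Glueing along a closed substack}

\begin{prop}\label{prop:affine}
Let $S=\Spec A\in\Aff$, let $Z\subset S$ be closed and put $V=S\sm Z$. Then
\[ \Phi\colon\QCoh(S)\longrightarrow\QCoh(V)\times_{\QCoh(W_S)}\QCoh(\hS) \]
is an equivalence, and $V\leftarrow W_S\to\hS$ is a glueing diagram over $S$.
\end{prop}

\begin{proof}
Put $E=\Gamma(V,\mathcal O_V)$, so that $\Gamma(V,M|_V)=E\otimes_AM$ for every
$A$-module $M$. The right adjoint $\Psi$ of $\Phi$ sends a compatible pair
$(\mathcal F,N)$ to
\[ \Psi(\mathcal F,N)=\Gamma(V,\mathcal F)\times_{E\otimes_AN}N. \]
The fibre $K$ of $A\to E$ vanishes on $V$, so its homotopy groups are torsion.
By (F2), $K\to K\otimes_A\hA$ is an equivalence. This says that
$A\simeq E\times_{E\otimes_A\hA}\hA$. Tensoring with $M$, we see that the unit
$M\to\Psi\Phi M$ is an equivalence.

The map $N\to E\otimes_AN$ is an equivalence over $V$, so
$\Psi(\mathcal F,N)|_V\simeq\mathcal F$. Suppose that $\Psi(\mathcal F,N)=0$.
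Then $\mathcal F=0$, so $N|_{W_S}=0$ and $E\otimes_AN=0$. Hence
$N\simeq\Psi(\mathcal F,N)=0$. The exact functor $\Psi$ is thus conservative,
and a fully faithful functor with a conservative right adjoint is an
equivalence. Finally, $V$ and $\hS$ form an fpqc cover of $S$ by (F2).
\end{proof}

From now on $X$ is any stack on $\Aff$, and $Z$ is a closed substack with
complement $U$. As before, $\hZ\subset X$ is the substack of points which land
set-theoretically in $Z$.

\begin{defin}\label{def:punctured}
For $T\in\Aff$ we set
\[ \bD_{\hZ\sm Z}(T)=\lim_{S\in(\Aff)_{/X}}D(W_{S\times T}). \]
\end{defin}

This is the value on $X\times T$ of the sheaf $S\mapsto D(W_S)$ of Corollary
\ref{cor:descent}, so it is the object defined in \cite{HPV}. When $X$ is
affine it equals $D(W_{X\times T})$.

\begin{thm}\label{thm:glueing}
The functor $\bD_{\hZ\sm Z}$ is a stack. It receives canonical maps from
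$\bD_U$ and $\bD_{\hZ}$, and these induce an equivalence
$\bD_X\simeq\bD_U\times_{\bD_{\hZ\sm Z}}\bD_{\hZ}$.
\end{thm}

\begin{proof}
By Corollary \ref{cor:descent}, each functor $T\mapsto D(W_{S\times T})$ is a
stack. Hence so is their limit. For every $S'\in(\Aff)_{/X}$, Propositions
\ref{prop:affine} and \ref{prop:three} and Corollary
\ref{cor:algebraization} give an equivalence
\[ D(S')\simeq D(U\times_XS')\times_{D(W_{S'})}D(\hZ\times_XS'), \]
natural in $S'$. Take $S'=S\times T$ and pass to the limit over $S\to X$. The
presheaf $X$ is the colimit of these $S$, and colimits of presheaves are stable
under base change. So for $Y=X$, $U$ or $\hZ$ we have
\[ \lim_{S\to X}D\bigl(Y\times_X(S\times T)\bigr)=D(Y\times T)=\bD_Y(T). \]
Limits commute with fibre products, and the theorem follows.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Iterating along a flag}

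Let $X=Z_0\supset Z_1\supset\dots\supset Z_n$ be closed substacks, and let
$\hZ_i$ be the completion of $X$ along $Z_i$. Then $Z_i$ is a closed substack
of $\hZ_{i-1}$. Let $\mathfrak V_i$ be its complement, and let
$\bD_{\hZ_i\sm Z_i}$ be the stack which Definition \ref{def:punctured} attaches
to the pair $(\hZ_{i-1},Z_i)$.

\begin{cor}\label{cor:flag}
For $1\le i\le n$ there is a canonical equivalence
\[ \bD_{\hZ_{i-1}}\simeq
\bD_{\mathfrak V_i}\times_{\bD_{\hZ_i\sm Z_i}}\bD_{\hZ_i}. \]
Consequently Theorem \ref{thm:flag} holds.
\end{cor}

\begin{proof}
The completion of $\hZ_{i-1}$ along $Z_i$ is $\hZ_i$, so the equivalence is
Theorem \ref{thm:glueing} for the pair $(\hZ_{i-1},Z_i)$. Starting from
$\hZ_0=X$, substitute each equivalence into the preceding one.
\end{proof}

\begin{rem}
In \cite[\S4.2 and \S6]{HPV}, the stack $\bD_{\hZ_i\sm Z_i}$ is defined as a
limit over the infinitesimal thickenings of $Z_{i-1}$ in $X$. The two
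definitions agree. Indeed, $\hZ_{i-1}$ is the colimit of these thickenings, and
by Corollary \ref{cor:descent} the formula of Definition \ref{def:punctured}
takes colimits of ambient stacks to limits.
\end{rem}

\end{document}
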